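\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\def\d{{\rm d}}
\def\Th{\text{\TH}}

\begin{document}

\title{\bf Beyond the Pleba\'nski--Demia\'nski family:\\
type D solutions with one aligned direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the Pleba\'nski--Demia\'nski space-times, both principal null congruences of the Weyl tensor are geodesic, shear-free and aligned with the electromagnetic field. We impose these conditions on one expanding congruence only, and require the second merely to be shear-free. The Einstein--Maxwell equations are then solved completely, for any cosmological constant $\Lambda$ and with no symmetry assumed. Exactly two further families occur. One is of Robinson--Trautman type. The other is twisting and massless, has $\Lambda=0$, and generally admits just one Killing vector. The same list follows from several other hypotheses, for example that $\Lambda=0$ and the second congruence is merely geodesic. For $\Lambda\ne0$, the classification holds with no assumption on alignment or expansion.
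\end{abstract}

\section{Introduction}

A type~D Weyl tensor and a non-null Maxwell field each define two null directions. When the two pairs coincide and are geodesic and shear-free, the solutions of the Einstein--Maxwell equations are all known \cite{DKM84,Garcia84}. They are given by the metric of Pleba\'nski and Demia\'nski \cite{PD76} and its limits, and are said to form the class~$\cal D$. Griffiths and Podolsk\'y \cite{GP06} organised this family in terms of physical parameters, and their metric has since been refined (see e.g.\ \cite{Astorino24}). They noted that solutions with only one aligned direction also exist, but left these aside.

More recent work has relaxed the alignment while keeping both congruences geodesic and shear-free. Van den Bergh \cite{VdB17} showed that nothing outside $\cal D$ is then possible if $\Lambda\ne0$. For $\Lambda=0$, solutions in which neither direction is aligned were found by Van den Bergh and Carminati \cite{VdBC20} and by Ovcharenko and Podolsk\'y \cite{OP25}. Uniqueness results for these have been obtained in the stationary axisymmetric case \cite{OP26,NGL26}.

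Less is known about the intermediate, singly aligned case. Its twist-free part goes back to Leroy \cite{Leroy76} (see also \cite{KP77} and \S28.2 of \cite{SKMHH03}). Our purpose is to classify such solutions when twist is permitted, without assuming that the second congruence is geodesic or that any Killing vector exists. Some further hypothesis is still needed, and the case that remains open is identified in section~\ref{concl}.

The metrics and the results are stated in section~\ref{results}. In section~\ref{general}, the field equations are reduced to the space of rays and the type~D condition is imposed. The resulting system is solved in section~\ref{azero}. Alternative hypotheses are treated in section~\ref{other}, and non-expanding congruences in section~\ref{kundt}.

\section{The singly aligned metrics}
\label{results}

We use the GHP formalism \cite{GHP73} as given in \S4.12 of \cite{PR84}, with signature $(+,-,-,-)$, tetrad $(l,n,m,\bar m)$, $\Phi_{ij}=\phi_i\bar\phi_j$ and $\Pi=\Lambda/6$. The Weyl tensor is of type~D, and the Maxwell field is source-free and non-null. All statements are local and refer to an open dense set, so each function that occurs in a case distinction may be taken to vanish either identically or nowhere.

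Unless otherwise stated, $l$ is a principal direction of both fields and is geodesic and shear-free:
\begin{equation}
 \Psi_0=\Psi_1=\phi_0=0,\qquad \kappa=\sigma=0,\qquad \Psi_2\phi_1\ne0 .
 \label{hyp}
\end{equation}
By the Kundt--Tr\"umper theorem, $\kappa=\sigma=0$ is automatic here unless $3\Psi_2=\pm2\Phi_{11}$ (see \cite{VdB17}). We call $l$ expanding if $\rho\ne0$.

In the \emph{principal tetrad}, $n$ is the second principal direction of the Weyl tensor. This direction is called shear-free if $\sigma'=0$ in that tetrad, and it is geodesic if $\kappa'=0$. The solution is doubly aligned if $\phi_2=0$ in that tetrad, and singly aligned otherwise.

We will use two published results.
\begin{itemize}
\item[(R1)] A doubly aligned type~D solution belongs to $\cal D$, or is the exceptional Pleba\'nski--Hacyan metric \cite{PH79}, or is the Garc\'{\i}a--Pleba\'nski metric. Both congruences are non-expanding in the second case, and both have shear in the third. (See the review in \cite{VdB17}.)
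\item[(R2)] If a repeated principal direction of a non-zero Weyl tensor is geodesic and shear-free, but is not a principal direction of the Maxwell field, then $\Lambda=0$ \cite{VdB17}.
\end{itemize}

\subsection{The line element}

Consider the metric
\begin{equation}
 \d s^2=2\,\omega\,(\d r+H\omega)-2\,|z|^2\,\d\zeta\,\d\bar\zeta,
 \qquad \omega=\d u+L\,\d\zeta+\bar L\,\d\bar\zeta,
 \label{metric}
\end{equation}
where
\begin{equation}
\begin{gathered}
 z=r+i\ell+\frac{c}{\zeta^2},\qquad
 L=-i\ell\,\bar\zeta-\frac{\bar c}{\bar\zeta},\qquad E=e_0+e_1u,\\
 H=\frac{E^2}{|\zeta|^6|z|^2}+\frac{e_1E}{|\zeta|^4\,r}-\frac{\Lambda}{6}\,r^2 .
\end{gathered}
\label{fns}
\end{equation}
The constants $e_0$, $e_1$, $\ell$ are real, $c$ is complex, and $E\ne0$. They are restricted in one of two ways:
\[
 \text{family I:}\quad \ell=c=0,\qquad\qquad
 \text{family II:}\quad e_1=\Lambda=0,\quad(\ell,c)\ne(0,0).
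\]
In the tetrad
\begin{equation}
 l=\partial_r,\qquad n=\partial_u-H\partial_r,\qquad
 \bar m=-z^{-1}(\partial_\zeta-L\,\partial_u),
 \label{tetrad}
\end{equation}
and with $y=-2/\zeta+2c/(\zeta^3z)$, the non-zero field components are
\begin{equation}
\begin{gathered}
 \phi_1=\frac{E}{\zeta^3z^2},\qquad
 \phi_2=\Big(y-\frac1\zeta-\frac{e_1\bar\zeta z}{E}\Big)\phi_1,\\
 \Psi_2=\frac{e_1E}{|\zeta|^4z^3}+\frac{2E^2}{|\zeta|^6z^3\bar z},\qquad
 \Psi_3=\tfrac32\,y\,\Psi_2,\qquad \Psi_4=\tfrac32\,y^2\,\Psi_2 .
\end{gathered}
\label{comps}
\end{equation}
The null rotation that removes $\Psi_3$ and $\Psi_4$ replaces $\phi_2$ by $\phi_2-y\phi_1\ne0$. These solutions are therefore of type~D and singly aligned.

\subsection{Statement of the results}

\noindent{\bf Theorem 1.} {\it Let a type~D solution satisfy (\ref{hyp}) with $\rho\ne0$, and let the second principal direction of the Weyl tensor be shear-free. Then it belongs to $\cal D$ or, up to a constant duality rotation, to family I or family II. Conversely, both families satisfy the field equations and these hypotheses.}

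\medskip
In particular, if $l$ is twisting, and either $\Lambda$ or the $r^{-3}$ (mass) term of $\Psi_2$ is non-zero, one alignment forces the other.

\medskip
\noindent{\bf Theorem 2.} {\it In Theorem~1, the condition on the second direction may be replaced by any one of the following, in which (b) and (c) refer to the tetrad with $\tau=0$:
\begin{itemize}
\item[(a)] $\Lambda=0$ and the second principal direction of the Weyl tensor is geodesic;
\item[(b)] there is no gravitational radiation, in the sense that $\Psi_4$ has no $r^{-1}$ term;
\item[(c)] the twist is uniform or zero, in the sense that $\eth'\rho=0$;
\item[(d)] the second principal direction of the Maxwell field is shear-free.
\end{itemize}
Each of these implies that the solution belongs to $\cal D$, family I or family II.}

\medskip
\noindent{\bf Theorem 3.} {\it Consider any type~D solution with a non-null Maxwell field and $\Lambda\ne0$. If both principal directions of the Weyl tensor are shear-free and at least one is geodesic, the solution belongs to $\cal D$, or is the exceptional Pleba\'nski--Hacyan metric, or belongs to family~I.}

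\medskip
Theorem~3 extends the characterisation of $\cal D$ in \cite{VdB17}, where both directions are taken to be geodesic.

\subsection{Identities in the principal tetrad}

In the principal tetrad, Maxwell's equations include $\eth'\bar\phi_1=2\bar\tau\bar\phi_1$ and $\eth'\phi_1=2\tau'\phi_1+\Th\phi_2-\rho\phi_2$. Three of the Bianchi identities, simplified by Maxwell's equations, are
\begin{align}
 \bar\phi_1\,\eth'\phi_2&=-\sigma'(3\Psi_2+2\Phi_{11}),\label{P1}\\
 \bar\phi_1\,\Th'\phi_2&=\kappa'(3\Psi_2-2\Phi_{11})
   -3\sigma'\Psi_2\,\bar\phi_2/\bar\phi_1,\label{P2}\\
 \bar\phi_1\,\Th\phi_2&=\tau'(3\Psi_2-2\Phi_{11})-\eth'\Psi_2.\label{P3}
\end{align}
Suppose that $\sigma'=0$. Then $\eth'\phi_2=0$, and the commutator $[\Th',\eth']\phi_2$ gives
\[
 (\eth'-3\bar\tau)\big[\kappa'(3\Psi_2-2\Phi_{11})\big]
 =\kappa'\bar\phi_1(\Th\phi_2+2\rho\phi_2).
\]
We substitute the Ricci identity $\eth'\kappa'=(\tau'+\bar\tau)\kappa'$, the relation $\eth'\Phi_{11}=2(\tau'+\bar\tau)\Phi_{11}+\bar\phi_1(\Th\phi_2-\rho\phi_2)$, and (\ref{P3}). All the electromagnetic terms cancel, leaving
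\begin{equation}
 \kappa'\,\big[\eth'\Psi_2-(\tau'+\bar\tau)\Psi_2\big]=0 .
 \label{key}
\end{equation}

\section{General equations for expanding solutions}
\label{general}

The first two subsections give the reduction of Robinson, Schild and Strauss \cite{RSS69} (see chapter~30 of \cite{SKMHH03}), written with $\Lambda$ in Held's operator form \cite{Held74}.

\subsection{The radial dependence}

Since $\rho\ne0$, a null rotation about $l$ sets $\tau=0$. The Ricci identities then give $\tau'=\sigma'=0$, $\eth\rho=0$ and $\Th\rho=\rho^2$. We put
\[
 z=-1/\rho,\qquad \Omega=z-\bar z,\qquad
 X=-z\,\eth',\qquad Y=-\bar z\,\eth,\qquad s=X\Omega .
\]
Thus $\Th z=1$, $Yz=X\bar z=0$, $Xz=s$ and $Y\Omega=-\bar s$. The imaginary quantity $\Omega$ measures the twist, and $z$ differs from an affine parameter $r$ by a constant on each ray. The operators $X$ and $Y=\bar X$ commute with $\Th$.

The radial Maxwell, Bianchi and Ricci equations are
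\begin{gather*}
 \Th(z^2\phi_1)=0,\qquad \Th(z\phi_2)=-X\phi_1,\qquad
 \Th(z^3\Psi_2)=-2z^2\Phi_{11},\\
 \Th(z^2\Psi_3)=-zX\Psi_2+z^2\bar\phi_1\Th\phi_2,\\
 \Th(\bar z\rho')=-\bar z(\Psi_2+2\Pi),\qquad \Th\kappa'=-\Psi_3-\Phi_{21},
\end{gather*}
and we also have $\eth\phi_1=0$ and $\Psi_4=-\eth'\kappa'$. Their solution is
\begin{equation}
\begin{aligned}
 \phi_1&=\frac{e}{z^2},\qquad \phi_2=\Big(Az+B-\frac sz\Big)\phi_1,\qquad
 \Psi_2=\frac{N-Mz}{z^3\bar z},\\
 \Psi_3&=\frac{\psi_3}{z^2}-\frac{XM}{z^3}+\frac{3Ms}{2z^4}
   +\frac{Q(Az^2+2Bz-3s)}{z^4\bar z},\\
 \bar z\rho'&=K+\Pi\Omega^2-\frac Mz+\frac{N}{2z^2}-\Pi\bar z^2,\\
 \kappa'&=\nu-\Pi s+\frac{\psi_3}{z}-\frac{XM}{2z^2}+\frac{Ms}{2z^3}
   +\frac{Q(Az^2+Bz-s)}{z^3\bar z},\\
 \Psi_4&=\frac{X\kappa'}{z}=\frac{\psi_4}{z}+O(z^{-2}).
\end{aligned}
\label{radial}
\end{equation}
Here $e\ne0$, $A$, $M$, $\psi_3$, $K$ and $\nu$ are annihilated by $\Th$, $Ye=0$, and
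\[
 Q=e\bar e,\qquad B=Xe/e=XQ/Q,\qquad N=2Q+M\Omega .
\]

\subsection{The remaining field equations}

On quantities of weight $\{p,q\}$, define $T=\Th'+pU+q\bar U$ with $U=-\frac12z\Psi_2-\Pi z$. Since $\Th U=\Psi_2+\Phi_{11}-\Pi$, this real operator also commutes with $\Th$. The Ricci identity for $\Th'\rho$ becomes
\begin{equation}
 Tz=-\bar K-\Pi\Omega^2+\frac{M}{2z}+\frac{\bar M}{2\bar z}
   -\frac{Q}{z\bar z}+\Pi z\bar z .
 \label{Tz}
\end{equation}
On quantities annihilated by $\Th$, the GHP commutators reduce to
\begin{equation}
 [Y,X]=\Omega T-pK+q\bar K,\qquad [T,X]=p\nu,\qquad [T,Y]=q\bar\nu .
 \label{comm}
\end{equation}
(The left sides are independent of $r$, so these may be evaluated as $r\to\infty$.) The weights are
\[
\begin{array}{lll}
 X,\,B:\ \{-2,0\},\quad& T,\,z,\,\Omega:\ \{-1,-1\},\quad& A:\ \{-1,1\},\\[3pt]
 e,\,K:\ \{-2,-2\},& M:\ \{-3,-3\},& s,\,\nu:\ \{-3,-1\}.
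\end{array}
\]

Write $t=Te/e$ and $j=K-\bar K$, so that $T\Omega=j$ by (\ref{Tz}). The leading terms of the equations for $\Th'\phi_1$, $\eth\Psi_2$ and $\Th'\Psi_2$ give
\begin{equation}
 YA=-t,\qquad YM=-2Q\bar A,\qquad TM=Y\psi_3-QA\bar A .
 \label{F1}
\end{equation}
Those of the Ricci identities for $\eth'\rho'$ and $\eth'\kappa'$, together with the Jacobi identity for (\ref{comm}), give
\begin{equation}
 XK=\Omega\nu+\psi_3-3\Pi\Omega s,\qquad X\nu=\psi_4+\Pi Xs,\qquad TK=-Y\nu .
 \label{F2}
\end{equation}
The commutator $[\eth,\eth']z$ reads $Ys=z\bar z(\bar\rho'-\rho')+\Omega Tz+jz$, which is
\begin{equation}
 Ys=M-\bar M-2\Omega(\bar K+\Pi\Omega^2).
 \label{F3}
\end{equation}
Finally, applying (\ref{comm}) to $e$, $\bar e$ and $\Omega$, we obtain
\begin{equation}
 YB=\Omega t+2j,\qquad TB=Xt-2\nu,\qquad X\bar t=2\nu,\qquad Ts=Xj-\Omega\nu .
 \label{F4}
\end{equation}
The complex conjugate equations, such as $X\bar A=-\bar t$ and $X\bar M=-2QA$, will be used freely.

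If $s=0$, then $0=[Y,X]\Omega=2\Omega j$. With (\ref{F4}) and (\ref{F2}), this shows that
\begin{equation}
 s=0,\quad\Omega\ne0\qquad\Longrightarrow\qquad j=\nu=\psi_4=0 .
 \label{uniform}
\end{equation}

\subsection{The type D condition}

The space-time is of type~D if and only if $\Psi_3=\frac32y\Psi_2$ and $\Psi_4=\frac32y^2\Psi_2$ for some $y$. On each ray $\bar z=z-\Omega$, so $y$ is a rational function of $z$. By (\ref{radial}), $y^2$ is a polynomial of degree at most five divided by $z^2(N-Mz)$. The poles of a square have even order, including any pole at infinity. Hence $y=az+b+y_0/z$.

Comparing powers of $z$ in $\Psi_3=\frac32y\Psi_2$, and taking the leading term of $\Psi_4$, we find
\begin{gather}
 \psi_3=-\tfrac32aM,\qquad \psi_4=-\tfrac32a^2M,\qquad
 XM=\tfrac32bM+Q(A-3a),\label{D1}\\
 XN+\tfrac12Ms=\tfrac32(bN-y_0M),\qquad N(y_0+s)=0 .\label{D0}
\end{gather}

Suppose first that $N=0$. Then $M=-2Q/\Omega$ is imaginary and non-zero. The general expansion
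\[
 z^5\bar z\,\Psi_4=\tfrac32Ns^2-\tfrac12(3s\,XN+N\,Xs)\,z+O(z^2)
\]
shows that $y^2=O(z^{-1})$ at $z=0$. Thus $y_0=0$, and $s=0$ by (\ref{D0}). From (\ref{uniform}), (\ref{D1}) and (\ref{F2}), we then have $a=0$, $K$ real and $XK=0$. Applying $X$ to (\ref{F3}) gives $XM=X\bar M=0$, and hence $A=B=b=0$. This case is doubly aligned.

We may therefore take $N\ne0$. Equations (\ref{D0}) then give
\begin{equation}
 y=az+b-\frac sz,\qquad 2B=3b-\Omega(A-3a).
 \label{D2}
\end{equation}
The principal tetrad, denoted here by hats, is reached by the null rotation $\bar m\to\bar m-\frac12yl$. Under this rotation,
\begin{equation}
\begin{gathered}
 \hat\tau'=\tfrac12\Th y,\qquad \bar{\hat\tau}=\frac{y}{2\bar z},\qquad
 \hat\sigma'=\tfrac12\eth'y-\tfrac14y(\Th y+\rho y),\\
 \hat\kappa'=\kappa'-\tfrac12y\rho'+\tfrac12\Th'y-\tfrac14y\,\eth y
   -\tfrac12\bar y\hat\sigma',\\
 \hat\eth'=\eth'-\tfrac12y(\Th-p\rho),\\
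 \hat\Th'=\Th'-\tfrac12(y\eth+\bar y\eth')+\tfrac14y\bar y(\Th-p\rho-q\bar\rho).
\end{gathered}
\label{rot}
\end{equation}
We also have $\hat\phi_2=(h_1z+h_0)\phi_1$, where
\[
 h_1=A-a,\qquad h_0=B-b .
\]
The solution is thus doubly aligned precisely when $h_1=h_0=0$.

The shear $\lambda=-2\hat\sigma'$ of the second direction is
\begin{equation}
 \lambda=Xa-\tfrac12ab+\frac{Xb-\frac12b^2+2as}{z}-\frac{Xs-\frac32bs}{z^2},
 \label{shear}
\end{equation}
and the Bianchi identity (\ref{P1}) becomes
\begin{multline}
 \frac{\lambda}{2Q}\Big[3Mz^2-(8Q+6M\Omega)z+3N\Omega\Big]
 =-\tfrac32ah_1z^2\\
 +\big[Xh_1+h_1(h_0-\tfrac12b)-2ah_0\big]z
 +Xh_0+\tfrac12sh_1+h_0(h_0-b).
 \label{poly}
\end{multline}
If $\Omega\ne0$, the bracket on the left is non-zero at $z=0$, so $\lambda$ has no pole there. If $\Omega=0$, then $s=0$ and $h_0=\frac12b$, and the constant term of (\ref{poly}) is $-4(Xb-\frac12b^2)=\frac12(Xb-\frac12b^2)$. In both cases, therefore,
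\begin{equation}
 Xs=\tfrac32bs,\qquad Xb=\tfrac12b^2-2as,\qquad Xa=\tfrac12ab+\lambda .
 \label{D3}
\end{equation}
The coefficients of $z^2$ and $z$ in (\ref{poly}) now give
\begin{equation}
 M\lambda=-Qah_1,\qquad
 Xh_1=\tfrac12\Omega(A-3a)h_1+2ah_0-\Big(4+\frac{3M\Omega}{Q}\Big)\lambda .
 \label{D4}
\end{equation}
If $\lambda=0$ and $a\ne0$, these imply first $h_1=0$ and then $h_0=0$. Conversely, $a=0$ implies $\lambda=0$. We conclude that \emph{in a singly aligned solution, the second direction is shear-free if and only if $a=0$}.

\section{Solutions with a shear-free second direction ($a=0$)}
\label{azero}

We now prove Theorem~1. By (R1), a doubly aligned solution that satisfies its hypotheses belongs to $\cal D$. We therefore consider a singly aligned solution, for which $a=\psi_3=\psi_4=0$ and $(A,b)\ne(0,0)$. With $G=QA$, equations (\ref{D1}), (\ref{D2}), (\ref{D3}) and (\ref{D4}) become
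\begin{equation}
\begin{gathered}
 2B=3b-\Omega A,\qquad Xb=\tfrac12b^2,\qquad Xs=\tfrac32bs,\\
 XA=\tfrac12\Omega A^2,\qquad XG=\tfrac32bG,\qquad XM=\tfrac32bM+G .
\end{gathered}
\label{Z}
\end{equation}
There are four cases, of which the last two will turn out to be empty.

\subsection{The case $A=0$}
\label{c1}

Here $b\ne0$. Equations (\ref{F1}), (\ref{F2}) and (\ref{F4}) give
\[
 t=\nu=\Pi s=0,\qquad XK=TK=Tb=0,\qquad Yb=\tfrac43j .
\]
The commutator $[Y,X]b=2Kb$ then gives $X\bar K=b(\bar K+\frac12K)$. Thus $YK=\bar b(K+\frac12\bar K)$ and $X\bar b=-\frac43j$. Substituting these in $[Y,X]K=2jK$, we obtain
\[
 -8j^2=3|b|^2(K+2\bar K).
\]
The left side is real, so $K$ is real. Hence $j=0$, and therefore $K=0$ and $Yb=Ts=0$.

Now $[Y,X]s=0$. Since $YXs=\frac32bYs$, while (\ref{F3}) gives $XYs=\frac32bM$, we have $Ys=M$. By (\ref{F3}) again, $M=2\Pi\Omega^3$, so $\frac32bM=XM=6\Pi\Omega^2s=0$. In summary,
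\begin{equation}
 K=\nu=t=M=\Pi\Omega=0,\qquad Yb=Tb=Ys=Ts=0 .
 \label{out1}
\end{equation}

\subsection{The case $A\ne0$, $\Omega=0$}
\label{c2}

In this case $j=0$, and $M$ is real by (\ref{F3}). Thus $XM=-2G$, and (\ref{Z}) gives $2G=-bM$. In particular, $b\ne0$ and $XM=bM$. From (\ref{F4}) we have $Yb=0$, and then $[Y,X]b=2Kb$ shows that $K=0$.

Since $A=-bM/2Q$, the product $\bar bA=b\bar A$ is real, and
\[
 t=-YA=\tfrac32\bar bA-b\bar A=\tfrac12b\bar A .
\]
So $t$ is real, and $Xt=\frac14b^2\bar A-\frac12b\bar t=0$. With (\ref{F4}), this gives
\begin{equation}
 K=\nu=0,\qquad Yb=Tb=0 .
 \label{out2}
\end{equation}

\subsection{The case $A\ne0$, $\Omega\ne0$, $s=0$}

By (\ref{uniform}), $j=\nu=0$, so $K$ is real and $XK=0$. Equation (\ref{F3}) then gives $X(M-\bar M)=0$, which is again $2G=-bM$. Hence $bM\ne0$, and $x=-2/b$ satisfies $Xx=1$ and $M=Gx$.

We have $X(Gx^3)=0$, $X(1/A)=-\frac12\Omega$ and $X^2\bar A=-2\nu=0$. We may therefore write
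\[
 \bar M=G(x+\mu x^3),\qquad 1/A=\mu_0-\tfrac12\Omega x,\qquad \bar A=A_0+A_1x,
\]
where $\mu$, $\mu_0$, $A_0$ and $A_1$ are annihilated by $X$.

Next, $YB=\Omega t=-\Omega YA$ implies that $Y(3b+\Omega A)=0$. The conjugate equation, with $\bar b=-2Q\bar A/\bar M$, states that $C=\bar A(6Q/\bar M+\Omega)$ is annihilated by $X$. Since $Q=G/A$,
\[
 (A_0+A_1x)(6\mu_0-2\Omega x+\Omega\mu x^3)=C\,(x+\mu x^3).
\]
Repeated application of $X$ shows that the coefficients of each power of $x$ must agree. The $x^2$ term gives $A_1=0$, so $A_0\ne0$. The $x^0$ and $x^1$ terms give $\mu_0=0$ and $C=-2\Omega A_0$, and the $x^3$ term then gives $\mu=0$. Consequently $M=\bar M=QAx=-2Q/\Omega$. This is impossible, because $Q>0$ and $\Omega$ is imaginary.

\subsection{The case $A\ne0$, $s\ne0$}

Using (\ref{radial}), (\ref{rot}) and (\ref{Z}), the bracket in (\ref{key}) is
\[
 \hat\eth'\Psi_2-(\hat\tau'+\bar{\hat\tau})\Psi_2
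 =\Big[\frac{s}{z^2}+\frac{2G+My}{2(N-Mz)}\Big]\Psi_2 .
\]
The factor in square brackets has a double pole at $z=0$ and so does not vanish identically. Hence $\hat\kappa'=0$. By (R2), $\Pi=0$, and by (\ref{P2}), $\hat\Th'\hat\phi_2=0$.

Put $v=Yb-2K$. For large $r$,
\[
 \hat\Th'\hat\phi_2=\frac{T(eA)}{r}+O(r^{-2}),\qquad
 2\hat\kappa'=2\nu+Tb+\frac{\frac12bv-Ts}{r}+O(r^{-2}).
\]
Since $XK=\Omega\nu$ and $X\nu=0$, these expansions and (\ref{F4}) give
\begin{equation}
 TA=-tA,\qquad Tb=-2\nu,\qquad Ts=-X\bar K=\tfrac12bv .
 \label{G1}
\end{equation}
The commutator $[Y,X]b$ then reduces to $Xv=bv$. Applying $Y$ to $2B=3b-\Omega A$ gives
\begin{equation}
 \Omega t-\bar sA=3v+2K+4\bar K .
 \label{G2}
\end{equation}

There are now two expressions for $Xt$. The commutator $[Y,X]A$ gives $Xt=(K+\bar K)A+\frac12\bar sA^2$, while (\ref{F4}) gives $Xt=-\nu+\frac12A(\Omega t-j)$. Equating them and using (\ref{G2}), we find
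\begin{equation}
 2\nu/A=3v+3\bar K-K .
 \label{G3}
\end{equation}
The $X$-derivative of this equation is $-\Omega\nu=\frac32bv-\Omega\nu$, so $bv=0$. If $b=0$, then $\nu=0$ and $v=-2K$, and (\ref{G3}) becomes $3\bar K=7K$, so that $K=0$. Thus $v=0$ in every case, and $Ts=X\bar K=0$.

With (\ref{F3}), and with $TG=\bar tG$ and $T\bar M=-G\bar A$, the commutators $[Y,X]s$ and $[T,X]\bar M$ now give, respectively,
\begin{equation}
 2\bar K(s-b\Omega)=2G+b\bar M,\qquad G\,(2\bar t-b\bar A)=2\nu\bar M .
 \label{G4}
\end{equation}
Applying $X-2b$ to the second of these, and conjugating (\ref{G2}), we also obtain
\begin{equation}
 \nu\,(2G+b\bar M)=0,\qquad \Omega\bar t+s\bar A=-4K-2\bar K .
 \label{G5}
\end{equation}

If $\nu=0$, then $K=0$ by (\ref{G3}) and $\bar t=\frac12b\bar A$ by (\ref{G4}). Equation (\ref{G5}) gives $s=-\frac12b\Omega$. This implies $b\ne0$ and $Xs=0$, contradicting $Xs=\frac32bs$.

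If $\nu\ne0$, then $K\ne0$ by (\ref{G3}), and $2G+b\bar M=0$. Hence $b\ne0$ and $s=b\Omega$. The $T$-derivative of the last relation is $bj=2\Omega\nu$. The second equation of (\ref{G5}) becomes
\[
 \Omega(\bar t+b\bar A)=-4K-2\bar K .
\]
One application of $X$ gives $\nu=-\frac14b^2\bar A$, and another gives $\bar t=b\bar A$. Therefore
\[
 4K+2\bar K=-2\Omega b\bar A=8\Omega\nu/b=4(K-\bar K).
\]
Thus $K=0$, which is again a contradiction.

\subsection{Construction of the metric}

Only the cases of subsections \ref{c1} and \ref{c2} remain, and both have $K=\nu=0$. By (\ref{comm}), the connection that $X$, $Y$ and $T$ define on weighted quantities is then flat. We can therefore choose the boost and spin so that these operators and $\Th$ act as ordinary vector fields. On the space of rays they satisfy $[T,X]=0$ and $[Y,X]=\Omega T$. Hence there are coordinates in which
\[
 T=\partial_u,\qquad X=\partial_\zeta-L(\zeta,\bar\zeta)\,\partial_u,\qquad
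 \Omega=\bar L_{,\zeta}-L_{,\bar\zeta}\,.
\]
Here $\Omega$ determines $L$ up to a change $u\to u+f(\zeta,\bar\zeta)$. Since $Xb=\frac12b^2$ and $Yb=Tb=0$, a shift in $\zeta$ gives $b=-2/\zeta$. In both cases $B=\frac32b$, so $e=E(u)/\zeta^3$.

In the case (\ref{out1}), $E$ is constant and $s=-2c/\zeta^3$ for a constant $c$. Thus $\Omega=2i\ell+c/\zeta^2-\bar c/\bar\zeta^2$, and $\Lambda=0$ unless $\Omega=0$.

In the case (\ref{out2}), $M$ is real and $XM=bM$. So $M=M_0(u)/|\zeta|^4$ with $M_0$ real, and $A=M_0\bar\zeta/|E|^2$. Equations (\ref{F1}) become $\dot E/E=-M_0/|E|^2$ and $\dot M_0=-M_0^2/|E|^2$. The phase of $E$ is therefore constant and can be removed by a duality rotation. Then $M_0=-E\dot E$ and $\ddot E=0$.

In both cases, $r=z-i\ell-c/\zeta^2$ is real, with $\Th r=1$ and $Xr=0$. Equation (\ref{Tz}) gives $Tr=-H$, with $H$ as in (\ref{fns}). The tetrad is thus (\ref{tetrad}), and the metric is (\ref{metric}).

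For the converse, we use the known fact that the reduced equations are sufficient. (See chapter~30 of \cite{SKMHH03} for $\Lambda=0$, and chapter~19 of \cite{GP09} for $\Omega=0$ with any $\Lambda$.) When $K=\nu=0$, these equations are $Ye=0$, (\ref{F1}) and (\ref{F3}), and the above data satisfy them. The data also satisfy
\begin{gather*}
 XQ=\tfrac32bQ,\qquad X^2Q=3b^2Q,\qquad Xs=\tfrac32bs,\\
 XM=bM=-2QA,\qquad M\Omega=Ms=0 .
\end{gather*}
Substituting these relations in (\ref{radial}) gives (\ref{comps}). The metrics are therefore of type~D with $a=0$, and Theorem~1 is proved.

\subsection{Properties of the twisting family}

Family~II is flat when $e_0=0$, so it is of Kerr--Schild form. It therefore lies within the large classes of algebraically special solutions in \cite{RSS69,DKS69}, which contain arbitrary functions. We have not found it identified as being of type~D. Its second principal direction is geodesic: this follows from (\ref{key}) for $c\ne0$, as above, and by continuity for $c=0$. The curvature diverges at $z=0$.

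For $c=0$, the metric is invariant under $\partial_u$ and under rotations of $\zeta$. For $c\ne0$, note that $c=4s/b^3$ has weight $\{3,-1\}$. The condition $c=1$ thus fixes the tetrad up to a finite group, leaving the two parameters $e_0$ and $\ell$. Any Killing vector must then preserve $\zeta=-2/b$, $z$ and $\omega$, so it is a constant multiple of $\partial_u$. These space-times have exactly one Killing vector, whereas all members of $\cal D$ and of the class in \cite{OP25} have at least two.

\section{Other conditions that imply $a=0$}
\label{other}

To prove Theorem~2, it suffices to show that each of (a)--(d) forces $a=0$ in a singly aligned solution.

\subsection{Non-radiative solutions ($\psi_4=0$)}

By (\ref{D1}), $aM=0$. If $M=0$, then $A=0$ by (\ref{F1}), and the expression for $XM$ gives $a=0$. This proves case (b).

\subsection{Solutions with uniform twist ($s=0$)}

If $\Omega\ne0$, then $\psi_4=0$ by (\ref{uniform}), and (b) applies. If $\Omega=0$, then $M$ is real and $XM=-2QA$. With (\ref{D1}), this gives $h_1=-bM/2Q$, whose derivative is $Xh_1=ab$. However, (\ref{D4}) with $h_0=\frac12b$ gives $Xh_1=ab-4\lambda$. Hence $\lambda=0$, which proves case (c).

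For case (d), the shear of the second Maxwell direction is given by (\ref{shear}) with $(a,b)$ replaced by $(A,B)$. Suppose that it vanishes and that $s\ne0$. Comparison with (\ref{D3}) gives first $B=b$ and then $A=a$, contrary to single alignment. Thus $s=0$, and (c) applies.

\subsection{Solutions with a geodesic second direction ($\Lambda=0$)}

Suppose that $\hat\kappa'=0$ but $\lambda\ne0$. Then $a\ne0$. As shown above, this requires $M\ne0$, and so $h_1\ne0$ by (\ref{D4}).

For large $r$, $y\sim ar$ and $\hat\phi_2\sim eh_1/r$, and the last term of $\hat\Th'$ in (\ref{rot}) is dominant. The $r^{-2}$ terms of (\ref{P2}) give
\[
 -\tfrac34Q\,a\bar a\,h_1=-\tfrac32\bar h_1M\lambda=\tfrac32Q\,a\,h_1\bar h_1 .
\]
Hence $h_1=-\frac12a$. With $\xi=2Q/M$, we then have
\[
 \lambda=\tfrac14a^2\xi,\qquad h_0=\tfrac12b+\tfrac54a\Omega,\qquad
 X\xi=\tfrac54a\xi(\xi+\Omega).
\]
Equations (\ref{D3}) and (\ref{D4}) give $Xa/a=\frac12b+\frac14a\xi$ and $Xh_1/h_1=2a\xi-\frac{13}4a\Omega-2b$. These must be equal. That equality, followed by the equations for $Xb$ and $Xs$ in (\ref{D3}), gives in turn
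\begin{gather*}
 b=\tfrac1{10}a(7\xi-13\Omega),\qquad s=-\tfrac1{14}a\xi(21\xi+11\Omega),\\
 3927\,\Omega^2+11194\,\Omega\xi+3717\,\xi^2=0 .
\end{gather*}
This quadratic has positive discriminant, so $\vartheta=\Omega/\xi$ is a real constant. Then $s=\vartheta X\xi$, which is
\[
 35\vartheta^2+57\vartheta+42=0 .
\]
This equation has no real root. Therefore $\lambda=0$, and case (a) is proved.

\section{Non-expanding solutions ($\rho=0$)}
\label{kundt}

Let (\ref{hyp}) hold with $\rho=0$. We work in the principal tetrad and assume that $\sigma'=0$ and $\phi_2\ne0$. We will show that $\kappa'=0$.

Write $\Psi=\Psi_2$, $\Phi=\Phi_{11}$ and $\eth'\phi_1=2\gamma\phi_1$, so that $\Th\phi_2=2(\gamma-\tau')\phi_1$. The field equations include
\begin{gather*}
 \Th\phi_1=\Th\Psi=0,\qquad \eth\phi_1=2\tau\phi_1,\qquad
 \eth\tau=\tau^2,\qquad \eth'\tau'=\tau'^2,\\
 \eth\Psi=\tau(3\Psi-2\Phi),\qquad \eth'\Psi=3\tau'\Psi-2\gamma\Phi,\qquad
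 \eth'\tau=\chi,
\end{gather*}
where $\chi=|\tau|^2+\Psi+2\Pi$. Since $\eth'\phi_2=0$, the commutator $[\Th,\eth']\phi_2$ gives $\eth'\gamma=\gamma(3\tau'-2\gamma)$.

Suppose that $\kappa'\ne0$. Then (\ref{key}) gives $(2\tau'-\bar\tau)\Psi=2\gamma\Phi$. Applying $\eth'$ and dividing by $\Psi$, we find
\[
 4\tau'^2+\tau'\bar\tau-2\bar\tau^2=(2\tau'-\bar\tau)(3\tau'+2\bar\tau),
\]
so $\tau'=0$. In terms of $\varepsilon=\Psi/\Phi\ne0$, we then have
\[
 2\gamma=-\varepsilon\bar\tau,\qquad
 \eth'\varepsilon=\bar\tau\varepsilon(\varepsilon-1),\qquad
 \eth\varepsilon=\tau(\varepsilon-2+|\varepsilon|^2).
\]

\subsection{The case $\tau\ne0$}

The commutator $[\eth,\eth']$ annihilates $\phi_1$ and $\Psi$. This gives
\[
 \varepsilon\bar\chi+2\chi=|\tau|^2(2-\varepsilon-|\varepsilon|^2),\qquad
 \varepsilon\bar\chi-(3\varepsilon-2)\chi=2|\tau|^2(\varepsilon-1).
\]
Subtracting, we obtain $3\varepsilon\chi=|\tau|^2(4-3\varepsilon-|\varepsilon|^2)$. Eliminating $\chi$ and $\bar\chi$ then leaves
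\[
 (|\varepsilon|^2-4)\,(3|\varepsilon|^2-2\bar\varepsilon-\varepsilon^2)=0 .
\]
The first factor cannot vanish identically, since we would then have $\eth'|\varepsilon|^2=6\varepsilon\bar\tau\ne0$. The only non-zero root of the second factor is $\varepsilon=1$, for which $\chi=0$. But then $\eth'\chi=\bar\tau(|\tau|^2+\Phi)\ne0$, a contradiction.

\subsection{The case $\tau=0$}

Here $\gamma=\Th\phi_2=0$ and $\Psi=-2\Pi$. The Bianchi identity for $\Th'\Psi$ becomes
\[
 \bar\phi_1\eth\phi_2=-\rho'(3\Psi+2\Phi).
\]
We apply $\eth'$, using the Ricci identity $\eth'\rho'=\bar\phi_1\phi_2$ and the commutator relation $\eth'\eth\phi_2=(3\Psi-2\Phi)\phi_2$. The result is $\Psi\bar\phi_1\phi_2=0$, again a contradiction.

Thus $\kappa'=0$ in both cases, and (R2) implies that $\Lambda=0$.

\subsection{The classification for $\Lambda\ne0$}

Under the hypotheses of Theorem~3, take $l$ to be the geodesic direction. By (R2) it is aligned, so (\ref{hyp}) holds. If the solution is doubly aligned, (R1) leaves only $\cal D$ and the Pleba\'nski--Hacyan metric. If it is singly aligned, we have just shown that $\rho\ne0$, and Theorem~1 then gives family~I. This proves Theorem~3. By (R2), the second direction of family~I is not geodesic when $\Lambda\ne0$, which is why this family is absent from the characterisation in \cite{VdB17}.

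\section{Conclusions}
\label{concl}

The expanding Pleba\'nski--Demia\'nski solutions are defined by three conditions on each principal congruence. When two of the three are dropped for the second congruence, so that it need only be shear-free, the only additional solutions are those given by (\ref{metric}) and (\ref{fns}). No novelty is claimed for the twist-free metrics. The new results are the twisting type~D family, the completeness of the list, and Theorems 2 and~3 beyond the twist-free case. None of the additional solutions combines twist with a mass term or a cosmological constant.

We have not classified all singly aligned solutions satisfying (\ref{hyp}). Any further expanding one must have
\[
 a\,h_1\,M\,s\ne0 .
\]
It would be radiative, with non-uniform twist and a shearing second direction, and for $\Lambda=0$ that direction would also be non-geodesic. We do not know whether such solutions exist.

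In the non-expanding case, we have treated only a shear-free second direction. Section~\ref{kundt} reduces this to solutions with $\Lambda=0$ in which both directions are geodesic and shear-free. It is stated without proof in \cite{VdBC20} that no singly aligned solutions of that kind exist. We have not used this statement. If it is granted, Theorem~1 extends to $\rho=0$ with only the Pleba\'nski--Hacyan metric added to the list.

\end{document}
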